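\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[left=4cm,right=4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hofib}{\mathit{hofib}}
\newcommand{\dnorm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\scshape A Mayer--Vietoris proof of the twisted homology fibration criterion and group-completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

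\begin{document}
\maketitle

\begin{abstract}
\noindent This note gives a short proof of the twisted homology fibration criterion and the twisted group-completion theorem of Miller and Palmer \cite{MP}, for any class of coefficient systems closed under pullback. Both follow from the fact that being a homology fibration is local on the base, which we prove by applying the Mayer--Vietoris sequence in the lowest degree where it could fail. No spectral sequences or simplicial resolutions are used, and the Hausdorff, local contractibility and ``stalk-like'' hypotheses of the original statements are not needed.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Many calculations of stable homology end by showing that a map is a \emph{homology fibration}: that each of its fibers has the same homology as the corresponding homotopy fiber. This is how McDuff \cite{McD} found the limiting homology of configuration spaces. To pass to covering spaces, or to recognize a plus-construction, one needs the same comparison with twisted coefficients.

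\paragraph{Homology fibrations and group-completion.}
There are two standard ways to recognize a homology fibration. McDuff's criterion \cite[Proposition 5.1]{McD} applies to a map with a filtered base. The group-completion theorem of McDuff and Segal \cite[Proposition 2]{MS} applies to the projection $EM\times_M X\to BM$, where $M$ is a monoid acting on $X$ by homology equivalences. Miller and Palmer \cite[Theorems 3.1 and 4.1]{MP} extended both results to an arbitrary pullback-closed class $\CC$ of local coefficient systems. Our aim is to give an elementary proof of their two theorems, which appear below, with fewer hypotheses, as Theorems \ref{tCriterion} and \ref{tGroupCompletion}.

The main step is to show that a map which is locally a homology fibration is one globally. The idea is as follows. Compare the map with its associated fibration, and pull both back to the path space $P$ of the base. The two total spaces are weakly equivalent, so their relative homology is zero. If the relative homology of the fibers is not zero, consider the lowest degree in which it appears. By the local hypothesis it forms a local system on $P$, which must be constant. The Mayer--Vietoris sequence identifies this constant group with the relative homology of the total spaces in the same degree, which is a contradiction.

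\paragraph{Context.}
The proof in \cite{MP} goes back and forth between two notions of homology fibration. To compare them it uses semi-simplicial resolutions, a connectivity theorem from \cite{GRW}, two spectral sequences and a basis of contractible open sets for the path space. A further basis is then constructed for double mapping cylinders. Ebert and Randal-Williams \cite[\S 6]{ERW} later proved the group-completion theorem for constant, abelian or arbitrary coefficient systems, by reducing from semi-simplicial to simplicial spaces and then to a contractible simplicial set as base, where a spectral sequence applies. These two are the proofs closest to ours. Here all of these constructions are replaced by the two lemmas of \S\ref{ssLowest}, which are stated for arbitrary spaces and serve for both theorems.

Several ingredients are borrowed. Pulling back to the path space is the idea of \cite[Proposition 5]{MS}. Deducing a criterion from a locality statement, a deformation and a passage to the limit is the method of Dold and Thom \cite{DT}, and the last two steps, as well as the application to skeleta, follow \cite{McD,MP}. Basis-like covers come from \cite{DT,McC}. Looking at the lowest non-zero degree is familiar from Zeeman's comparison theorem \cite{Zee}, and the induction in Lemma \ref{lGlue} is modeled on the construction of the Thom class in \cite[\S 10]{MSt}. The contribution of this note is the proof of Theorem \ref{tLocal} obtained by putting these together.

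\paragraph{History.}
The group-completion theorem goes back to Barratt and Priddy \cite{BP} and Quillen \cite{Qui}. Proofs using simplicial sets are given in \cite{Jar,Moe,PS}, and one for Bousfield localizations of simplicial presheaves in \cite{MN}. An exposition with untwisted coefficients is in \cite{Hat11}. The form of the theorem that describes $H_*(\Omega BM)$ as a localization has been proved by algebraic methods in \cite{BCL,Nik}.

\subsection{Outline}

In \S\ref{sLocal} we recall the definitions and prove the locality theorem. We deduce the criterion from it in \S\ref{sCriterion}, and the group-completion theorem from the criterion in \S\ref{sGroupCompletion}. Only textbook facts about singular homology, fibrations and CW complexes are assumed.

\section{Locality of homology fibrations}\label{sLocal}

\subsection{Definitions}

Spaces are arbitrary topological spaces, and $\CC$ is a fixed class of local coefficient systems which is closed under isomorphism and pullback. Pullbacks of a system $\cL$ are usually also written $\cL$. A map is an \emph{$\cL$-equivalence} if it induces an isomorphism on singular homology with coefficients in $\cL$. Weak equivalences have this property, and it depends only on the homotopy class of the map. A \emph{$\CC$-homology equivalence} is a map which is an $\cL$-equivalence for every $\cL\in\CC$ on its target. Such maps are closed under composition.

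Let $r\colon Y\to X$ be a map. For $W\subseteq X$ write $Y_W=r^{-1}(W)$, and write $Y_x$ for the fiber over a point. The mapping path space
\[
\widehat Y_W=\{(\delta,y) : \delta\colon[0,1]\to W,\ y\in Y,\ \delta(1)=r(y)\}
\]
contains $Y_W$, via constant paths, as a deformation retract. It is a Hurewicz fibration over $W$ via $\delta(0)$, and its fiber $F_x(W)$ over $x$ is the homotopy fiber of $r|_W$. Thus $Y_x\subseteq F_x(W)\subseteq F_x(X)$. We write $\hofib_W(r)$ for the part of $\widehat Y_X$ lying over $W$.

\begin{definition}[{\cite[\S 2.1]{MP}}]
The map $r$ is a \emph{Serre $\CC$-homology fibration on $W$} if $Y_x\to F_x(W)$ is an $\cL$-equivalence for all $x\in W$ and all $\cL\in\CC$ on $F_x(X)$. For brevity we then call $W$ \emph{good}. If $X$ is good, $r$ is a \emph{Serre $\CC$-homology fibration}.

The map $r$ is a \emph{Leray $\CC$-homology fibration on $W$} if $W$ has a basis of contractible open sets $U$ such that $Y_x\to Y_U$ is an $\cL$-equivalence for all $x\in U$ and all $\cL\in\CC$ on $\hofib_U(r)$.
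\end{definition}

The second notion is recalled only because it occurs among the hypotheses of the criterion. Finally, an open cover is \emph{basis-like} if the intersection of any two members is a union of members.

\subsection{Relative homology in the lowest degree}\label{ssLowest}

Let $T\to B$ be a map, $T'\subseteq T$ a subspace and $\cL$ a local system on $T$. For a subset or a point $W$ of $B$, put
\[
h_i(W)=H_i(T_W,T'_W;\cL).
\]
Fix $n\geq 0$, and suppose that the groups $h_n(b)$, for $b\in B$, have been made into a local system $\cA$, that is, a functor on the fundamental groupoid of $B$. Recall that $H_0(W;\cA)$ is obtained from $\bigoplus_{b\in W}h_n(b)$ by identifying each element with its transports along paths in $W$. Call $W$ \emph{regular} if $h_i(W)=0$ for $i<n$ and the inclusions of the fibers induce a well-defined isomorphism
\[
\theta_W\colon H_0(W;\cA)\longrightarrow h_n(W).
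\]

\begin{lemma}\label{lGlue}
If $B$ has a basis-like open cover $\cU$ by regular sets, then $B$ is regular.
\end{lemma}

\begin{proof}
Let $\cO$ be the family of all unions of members of $\cU$. It is closed under finite intersections, and for $V,W\in\cO$ there is a Mayer--Vietoris sequence
\[
h_i(V\cap W)\to h_i(V)\oplus h_i(W)\to h_i(V\cup W)\to h_{i-1}(V\cap W).
\]
Singular chains have compact support, so $h_i(W)$ is the direct limit of the values of $h_i$ on the finite unions of members of $\cU$ contained in $W$. Hence, if $h_{i-1}$ vanishes on $\cO$, then $h_i(W)$ is generated by the images of the groups $h_i(U)$ with $U\in\cU$ and $U\subseteq W$. Starting from $h_{-1}=0$, we find that $h_i$ vanishes on $\cO$ for all $i<n$, and that each $h_n(W)$ is generated by classes from the fibers. A path in $W$ can be cut into paths lying in members $U\subseteq W$, so $\theta_W$ is well defined. It is therefore a surjection for every $W\in\cO$.

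Now consider the following diagram with exact rows.
\[
\minCDarrowwidth14pt
\begin{CD}
H_0(V\cap W;\cA) @>>> H_0(V;\cA)\oplus H_0(W;\cA) @>>> H_0(V\cup W;\cA) @>>> 0\\
@VVV @VVV @VVV @.\\
h_n(V\cap W) @>>> h_n(V)\oplus h_n(W) @>>> h_n(V\cup W) @>>> 0
\end{CD}
\]
The left-hand vertical map is onto, so if $\theta_V$ and $\theta_W$ are isomorphisms then so is $\theta_{V\cup W}$. Thus $\theta$ is an isomorphism for finite unions of members of $\cU$ and, in the limit, for $B$.
\end{proof}

Suppose now that $T\to B$ and $T'\to B$ are both fibrations. Then the groups $h_n(b)$ form a local system in the usual way: transport along a path $\omega$ is given by the isomorphisms
\[
h_n(\omega(0))\xrightarrow{\ \cong\ }H_n(\omega^*T,\omega^*T';\cL)\xleftarrow{\ \cong\ }h_n(\omega(1)).
\]
This is natural in the pair of fibrations, and it makes $\theta_B$ well defined. The next lemma is the corner of the Serre spectral sequence, but it also follows directly from Lemma \ref{lGlue}.

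\begin{lemma}\label{lFibration}
If $T$ and $T'$ are fibrations over $B$, and $h_i(b)=0$ for all $b\in B$ and $i<n$, then $B$ is regular.
\end{lemma}

\begin{proof}
There is a weak equivalence from a simplicial complex to $B$ \cite[Proposition 4.13 and Theorem 2C.5]{Hat02}. Pulling back along it changes neither $h_*(B)$ nor $H_0(B;\cA)$, so we may assume that $B$ is a simplicial complex. The open stars of the simplices form a basis-like cover, since any two are disjoint or intersect in a third. An open star $U$ is contractible, so for $b\in U$ the maps $h_*(b)\to h_*(U)$ and $h_n(b)\to H_0(U;\cA)$ are isomorphisms. Hence $U$ is regular, and Lemma \ref{lGlue} applies.
\end{proof}

\subsection{The locality theorem}

\begin{theorem}\label{tLocal}
Let $r\colon Y\to X$ be a map. If a subspace $Z\subseteq X$ has a basis-like open cover $\cU$ by good sets, then $Z$ is good.
\end{theorem}

\begin{proof}
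Fix $z\in Z$ and $\cL\in\CC$ on $F_z(X)$. Let $P$ be the contractible space of paths in $Z$ starting at $z$, let $q\colon P\to Z$ be the endpoint fibration, and put $P_U=q^{-1}(U)$. Let $(T,T')$ be the pullback of the pair $(\widehat Y_Z,Y_Z)$ along $q$. Thus
\[
T=\{(\gamma,\delta,y) : \gamma\in P,\ (\delta,y)\in\widehat Y_Z,\ \gamma(1)=\delta(0)\},
\]
and $T'$ is the subspace where $\delta$ is constant. Pull $\cL$ back to $T$ along the concatenation map $(\gamma,\delta,y)\mapsto(\gamma\cdot\delta,y)$, and use the notation of \S\ref{ssLowest} with $B=P$. For a path $\gamma$ ending at $x$ we have
\[
h_i(\gamma)=H_i(F_x(Z),Y_x;\cL_\gamma),
\]
where $\cL_\gamma\in\CC$ is the pullback of $\cL$ along $\gamma\cdot-\colon F_x(X)\to F_z(X)$. If $\gamma$ is constant then $\cL_\gamma\cong\cL$, so it is enough to show that all the groups $h_i(\gamma)$ vanish. Since $q$ is a fibration and $Y_Z\subseteq\widehat Y_Z$ is a homotopy equivalence, $T'\subseteq T$ is a weak equivalence. Hence
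\begin{equation}\label{eGlobal}
h_*(P)=0.
\end{equation}

\medskip\noindent\emph{Over $P_U$ the pair may be replaced by a pair of fibrations.}
For $U\in\cU$ let $T[U]\subseteq T$ be the pullback of $\widehat Y_U$, consisting of the triples in which $\delta$ lies in $U$. Then
\[
T'_{P_U}\subseteq T[U]\subseteq T_{P_U}.
\]
The first inclusion is a weak equivalence, for the same reason as $T'\subseteq T$. On the fiber over $\gamma$ it is $Y_x\subseteq F_x(U)$, which is an $\cL_\gamma$-equivalence because $U$ is good. So the groups $h_i(P_U)$ and $h_i(\gamma)$, for $\gamma\in P_U$, and the maps between them, can be computed from the pair $(T_{P_U},T[U])$. Both spaces in this pair are fibrations over $P_U$.

\medskip\noindent\emph{The groups $h_n(\gamma)$ form a local system on $P$.}
By the previous step they form one on each $P_U$. If $V\subseteq U$ are members of $\cU$ then $T[V]\subseteq T[U]$, so by naturality the system on $P_U$ restricts to the one on $P_V$. The sets $P_U$ form a basis-like cover of $P$. A path in $P_U\cap P_{U'}$ can therefore be cut into paths lying in sets $P_V$ with $V\subseteq U\cap U'$, so the two transports along it agree. We may now define transport along any path in $P$ by cutting it into pieces that lie in members of the cover. Cutting a homotopy into small squares, as in van Kampen's theorem, shows that the result depends only on the homotopy class of the path. Call this local system $\cA$.

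\medskip\noindent\emph{Induction on the degree.}
Let $n\geq0$ and suppose that $h_i(\gamma)=0$ for all $\gamma$ and all $i<n$. By the first step and Lemma \ref{lFibration}, each $P_U$ is regular. By Lemma \ref{lGlue}, so is $P$. Since $P$ is simply connected, \eqref{eGlobal} gives
\[
h_n(\gamma)\cong H_0(P;\cA)\cong h_n(P)=0
\]
for every $\gamma$.
\end{proof}

\begin{corollary}\label{cLeray}
If $r$ is a Leray $\CC$-homology fibration on $Z$, then every open subset of $Z$ is good.
\end{corollary}

\begin{proof}
By Theorem \ref{tLocal} it suffices to show that each member $U$ of the given basis is good. Let $x\in U$ and let $\cL\in\CC$ be a system on $F_x(X)$. As $U$ is contractible, the inclusions $F_x(X)\subseteq\hofib_U(r)$ and $F_x(U)\subseteq\widehat Y_U$ are homotopy equivalences. Pulling back along a homotopy inverse of the first, we may assume that $\cL$ is the restriction of a system in $\CC$ on $\hofib_U(r)$. Then
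\[
H_*(F_x(U),Y_x;\cL)\cong H_*(\widehat Y_U,Y_x;\cL)\cong H_*(Y_U,Y_x;\cL)=0.\qedhere
\]
\end{proof}

\section{The twisted homology fibration criterion}\label{sCriterion}

\begin{theorem}\label{tCriterion}
Let $r\colon Y\to X$ be a map, and let $X_0\subseteq X_1\subseteq\cdots$ be closed subsets of $X$ such that every compact subset of $X$ lies in one of them. Put $S_n=X_n\smallsetminus X_{n-1}$. Suppose that $X_0$ is good, and that for each $n\geq1$ there is an open subset $U_n$ of $X_n$, containing $X_{n-1}$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The sets $S_n$ and $S_n\cap U_n$ are good. By Corollary \ref{cLeray}, this holds if $r$ is a Leray $\CC$-homology fibration on $S_n$.
\item[\textup{(ii)}] There are homotopies $g_t\colon U_n\to U_n$ and $G_t\colon Y_{U_n}\to Y_{U_n}$, starting at the identity maps, such that
\begin{itemize}
\item[\textup{(a)}] $g_t(X_{n-1})\subseteq X_{n-1}$ and $g_1(U_n)\subseteq X_{n-1}$;
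\item[\textup{(b)}] $r\circ G_t=g_t\circ r$;
\item[\textup{(c)}] $G_1\colon Y_x\to Y_{g_1(x)}$ is an $\cL$-equivalence for all $x\in U_n$ and all $\cL\in\CC$ on $F_{g_1(x)}(X)$.
\end{itemize}
\end{itemize}
Then $r$ is a Serre $\CC$-homology fibration.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{MP}. There it is assumed that $r$ is a Leray $\CC$-homology fibration on each $S_n$, and in addition that $X_n$ and $Y_{X_n}$ are Hausdorff and that $r$ is ``locally stalk-like on $\CC$-homology'' over $U_n$.
\end{remark}

\begin{proof}
Assume inductively that $X_{n-1}$ is good. We first show that $U_n$ is good. Let $x\in U_n$, let $\cL\in\CC$ be a system on $F_x(X)$, and let $\omega$ be the path $t\mapsto g_t(x)$ from $x$ to $x'=g_1(x)$. Pulling back along $\omega\cdot-$ gives a system in $\CC$ on $F_{x'}(X)$. With these coefficients, each map in the composite
\[
Y_x\xrightarrow{\ G_1\ }Y_{x'}\longrightarrow F_{x'}(X_{n-1})\longrightarrow F_{x'}(U_n)\xrightarrow{\ \omega\cdot-\ }F_x(U_n)
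\]
is an isomorphism on homology. For the first this is (c), and for the second it is the inductive hypothesis. The third is a weak equivalence, because (a) and (b) make $X_{n-1}\subseteq U_n$ and $Y_{X_{n-1}}\subseteq Y_{U_n}$ homotopy equivalences. The fourth is a homotopy equivalence. Up to reparametrization of paths, the maps
\[
y\longmapsto\bigl(t\mapsto g_{st}(x),\ G_s(y)\bigr),\qquad s\in[0,1],
\]
give a homotopy from the inclusion $Y_x\to F_x(U_n)$ to this composite. So the inclusion is an $\cL$-equivalence, and $U_n$ is good.

The sets $U_n$, $S_n$ and $S_n\cap U_n$ form a basis-like open cover of $X_n$, so $X_n$ is good by Theorem \ref{tLocal}. This completes the induction.

Finally, the paths in a compact subset of $F_x(X)$ sweep out a compact subset of $X$, and so all lie in some $X_n$. Therefore $H_*(F_x(X),Y_x;\cL)$ is the direct limit, over large $n$, of the groups $H_*(F_x(X_n),Y_x;\cL)$, which vanish for $\cL\in\CC$.
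\end{proof}

\section{The twisted group-completion theorem}\label{sGroupCompletion}

\paragraph{Geometric realizations.}
The realization $\dnorm{B_\bullet}$ of a semi-simplicial space is the colimit of its closed skeleta $\dnorm{B_\bullet}^n$, where $\dnorm{B_\bullet}^n$ is obtained from $\dnorm{B_\bullet}^{n-1}$ by attaching $\Delta^n\times B_n$ along $\partial\Delta^n\times B_n$. The difference of these two skeleta is homeomorphic to $\mathrm{int}(\Delta^n)\times B_n$. Every compact subset of $\dnorm{B_\bullet}$ lies in a skeleton, because this is true of its image in the CW complex $\dnorm{*_\bullet}$, the realization of the one-point semi-simplicial space.

\paragraph{The $\CC$-group-completion theorem.}
Let $M$ be a topological monoid acting on a space $X$. As in \cite{MP}, we define $p\colon EM\times_MX\to BM$ to be the realization of the map of bar constructions given by the projections $M^n\times X\to M^n$.

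\begin{theorem}\label{tGroupCompletion}
If every element of $M$ acts on $X$ by a $\CC$-homology equivalence, then $p$ is a Serre $\CC$-homology fibration.
\end{theorem}

This is \cite[Theorem 4.1]{MP} without the assumptions that $M$ and $X$ are Hausdorff and that $M$ is locally contractible. Its main application, the acyclicity of the map $M_\infty\to\Omega BM$ for a homotopy-commutative monoid, is obtained by combining it with \cite{RW}, as explained in \cite[\S 4]{MP}.

We prove the theorem in the following more general form, which by Corollary \ref{cLeray} also contains \cite[Proposition 4.4]{MP}.

\begin{proposition}\label{pRealization}
Let $p_\bullet\colon E_\bullet\to B_\bullet$ be a map of semi-simplicial spaces. Suppose that each $p_n$ is a Serre $\CC$-homology fibration, and that each face map restricts to a $\CC$-homology equivalence $p_n^{-1}(b)\to p_{n-1}^{-1}(d_jb)$ for every $b\in B_n$. Then $\dnorm{p_\bullet}$ is a Serre $\CC$-homology fibration.
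\end{proposition}

\begin{proof}
We apply Theorem \ref{tCriterion} to $r=\dnorm{p_\bullet}$, with $X_n=\dnorm{B_\bullet}^n$. For $n\geq1$ let $v$ be the barycenter of $\Delta^n$, and let $U_n$ be the complement of $\{v\}\times B_n$ in $X_n$.

For any $D\subseteq\mathrm{int}(\Delta^n)$, the restriction of $r$ over $D\times B_n$ is $\mathrm{id}_D\times p_n$. Its homotopy fibers are products of homotopy fibers of $p_n$ with contractible path spaces. Since $\CC$ is closed under pullback, it follows that $D\times B_n$ is good. This covers $X_0$, $S_n$ and $S_n\cap U_n$.

The radial deformation retraction of $\Delta^n\smallsetminus\{v\}$ onto $\partial\Delta^n$ defines homotopies $g_t$ and $G_t$ which fix the $(n-1)$-skeleta and satisfy (a) and (b). They are continuous because a quotient map remains one after restriction over an open set and after taking the product with $[0,1]$. Over a point of $X_{n-1}$ the map $G_1$ is the identity. Over a point $(s,b)\in S_n\cap U_n$ it is the iterated face map $p_n^{-1}(b)\to p_k^{-1}(b')$ belonging to the open face of $\Delta^n$ into which $s$ retracts. This is a composite of $\CC$-homology equivalences, so (c) holds.
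\end{proof}

\begin{proof}[Proof of Theorem \ref{tGroupCompletion}]
The projections $M^n\times X\to M^n$ are fibrations, and hence Serre $\CC$-homology fibrations. On the fiber over $(m_1,\dots,m_n)$, the last face map is the action of $m_n$ on $X$ and the others are the identity. So Proposition \ref{pRealization} applies.
\end{proof}

\end{document}
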